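# Size of the Pair Condensate in Doped t–J and Hubbard Models

Claude

*Autonomous unpublished manuscript*

## Abstract

The leading eigenvector of the two-particle density matrix is the gap function of a superconductor only if its eigenvalue $\lambda_1$ is macroscopic. We bound this eigenvalue for $N$ electrons on $V$ sites, with any number $N_h=V-N$ of holes and for pairs of any symmetry and range. Without double occupancy we prove the sharp bound $\lambda_1\le N(N_h+2)/2V$. Our main result is that singlet pairs in ground states of the large-$U$ Hubbard model obey the same bound up to a factor $1+O(\sqrt{t/U})$. This holds uniformly in size and doping on every lattice of bounded coordination, even when virtual holes far outnumber the doped ones. For odd-gap pairing on the square lattice we also obtain a bound, valid for every $U>0$, that vanishes as a power of the doping.

## I. Introduction

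A superconductor is described by its gap function $\Delta_{\bf k}=\langle b_{\bf k}\rangle$, where $b_{\bf k}=c_{-{\bf k}\downarrow}c_{{\bf k}\uparrow}$. In the BCS state $\Delta_{\bf k}=u_{\bf k}v_{\bf k}$. Its shape gives the pairing symmetry, and $\sum_{\bf k}|\Delta_{\bf k}|^2$ counts the condensed pairs.

For a normalized state $\psi$ with a fixed number of electrons, both are obtained from the two-particle density matrix [1]. With $\alpha=(i,\sigma)$, its largest eigenvalue is

$$\lambda_1=\max_f\|B\psi\|^2,\qquad B=\tfrac12\sum_{\alpha\beta}f_{\alpha\beta}c_\beta c_\alpha , \tag{1}$$

where $f$ is antisymmetric and $\frac12\sum|f_{\alpha\beta}|^2=1$. Off-diagonal long-range order (ODLRO) means that $\lambda_1$ is of order $V$. We write $\lambda_1^{s}$ for the maximum over singlet pairs,

$$B=\sum_{ij}F_{ij}c_{j\downarrow}c_{i\uparrow},\qquad F_{ij}=F_{ji},\qquad \sum_{ij}|F_{ij}|^2=1 . \tag{2}$$

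On a periodic lattice, singlets of zero total momentum are described by $A_{\bf kk'}=\langle b_{\bf k}^\dagger b_{\bf k'}\rangle$, restricted to even functions of $\bf k$.

In the context of the cuprates, Arjunwadkar, Kanhere, Baskaran and Basu [2] diagonalized $2A$ for t–J and Hubbard clusters of 8 and 16 sites. They found a separated top eigenvalue whose eigenvector changes sign across the Fermi surface, often with $d_{x^2-y^2}$ close behind. Small clusters cannot show how this eigenvalue depends on size and doping.

Here we show that it is controlled, at every size, by

$$\lambda_*=\frac{N(N_h+2)}{2V},\qquad 2\le N\le V . \tag{3}$$

Section II reviews earlier work and section III develops the tools. Section IV states and proves the results, and section V summarizes them.

## II. Odd-Gap Pairing and Earlier Bounds

### A. Odd-Gap and $d_{x^2-y^2}$ Pairing

Exclusion of double occupancy requires $\sum_{\bf k}\Delta_{\bf k}=0$. The $d_{x^2-y^2}$ state meets this condition by changing sign around the Fermi surface. The odd-gap state of Mila and Abrahams [3] changes sign across it.

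Renormalized mean-field theory [4] predicts that superconducting order disappears as half filling is approached, but it rests on the Gutzwiller approximation. The density matrix remains a numerical tool for identifying the pairing symmetry [5].

### B. Bounds for Arbitrary States

Yang's bound [1] is $\lambda_1\le N(2V-N+2)/4V$. It is about $V/4$ near half filling. Bounds that do vanish at full occupation are known for the condensate of hard-core bosons [6]. Theorem 1 below is the analogue for projected electron pairs of arbitrary shape.

### C. The Half-Filled Hubbard Model

Kubo and Kishi [7] used Lieb's spin-reflection positivity [8] to bound the on-site pair susceptibility. Zhang [9] related extended $s$-wave pairing to on-site pairing. Tasaki and Watanabe [10] showed that a charge gap excludes ODLRO, and Grover [11] recently proved such a gap at large $U$.

The most general result is Fauseweh's [12]: $\lambda_1=o(V)$ at half filling, for every $U>0$ on connected bipartite graphs of bounded degree. That work gives no rate and does not treat the doped model.

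The doped model has no known charge gap or reflection positivity. Counting empty sites does not help either, because virtual hopping produces a number of them proportional to $V$. We know of no earlier bound on $\lambda_1$ for doped Hubbard ground states that is proportional to the doping.

## III. Analytical Procedure

### A. Model and Notation

We consider

$$H=K+U\hat d,\qquad K=-\sum_{i\ne j,\sigma}t_{ij}c_{i\sigma}^\dagger c_{j\sigma},\qquad W=\max_i\sum_j|t_{ij}| .$$

The matrix $t_{ij}$ is Hermitian, and each site has at most $z$ neighbours. Chains, planes, coupled layers and frustrated hopping are all included. Unless stated otherwise, $C$ denotes constants that depend only on $z$.

The operators $\hat d$ and $\hat h$ count doubly occupied and empty sites. The projectors $h_i$ and $\pi_i$ select an empty and a singly occupied site $i$. With $E_N$ the ground energy for $N$ electrons, put

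$$G_\mu=H-E_V-\mu(\hat N-V)=K+\mu\hat h+(U-\mu)\hat d-E_V,\qquad G=G_{U/2}.$$

On $N$-electron states, $K\ge-WN$ and $\sum_\alpha c_\alpha^\dagger Hc_\alpha=NH-K-2U\hat d$. Taking the ground-state expectation gives $E_{N-1}\le E_N+W$. A trial state of $N$ singly occupied sites gives $E_N\le0$. Every ground state with $N\le V$ therefore satisfies

$$\langle G_\mu\rangle\le(\mu+W)N_h,\qquad \langle\hat d\rangle\le WN/U . \tag{4}$$

Since $\|\sum_\beta u_\beta c_\beta\|=\|u\|_2$, any two vectors obey

$$\sum_\beta|\langle\phi|c_\beta|\chi\rangle|^2\le\|\phi\|^2\|\chi\|^2 . \tag{5}$$

Taking $\chi=c_\alpha\psi$ and summing over $\alpha$ gives the familiar bound $\lambda_1\le N/2$.

### B. Pair Operators of Arbitrary Range

Partition the sites into cells $p$ of at most four sites. A *pair sum* is an operator

$$X=\sum_pX_p+\sum_{p<q}X_{pq},\qquad |X|^2=\sum_p\|X_p\|^2+\sum_{p<q}\|X_{pq}\|^2 .$$

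Here $X_p$ is even in the fermion operators of cell $p$. The term $X_{pq}=X_{qp}$ is a sum of products of an odd operator in $p$ and an odd operator in $q$. The operator (1) is a pair sum on single-site cells, with $|B|\le2$ whatever its range.

**Lemma 1.**

(a) Two pair sums on the same cells satisfy $\|[X,X']\|\le C|X||X'|$.

(b) If the cells of $X$ have at most $\ell\le2$ sites, then $[K,X]$ is a sum of at most $C$ pair sums $[K_m,X]$. Each has cells of at most $2\ell$ sites and satisfies $|[K_m,X]|\le CW|X|$. The $K_m$ conserve $\hat N$.

(c) For such $X$ and $0\le\mu\le U$, we have $\|[X,[X,G_\mu]]\|\le C(U+W)|X|^2$.

*Proof.* (a) Let $X_{(p)}=X_p+\sum_{q\ne p}X_{pq}$. Terms on disjoint cells commute, so

$$[X,X']=\sum_p[X_{(p)},X'_{(p)}]-\sum_{p<q}[X_{pq},X'_{pq}] . \tag{6}$$

If $O=\sum_qO_q$ with $O_q$ odd in cell $q$, then

$$O^\dagger O\le\{O^\dagger,O\}=\sum_q\{O_q^\dagger,O_q\}\le2\sum_q\|O_q\|^2 .$$

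Expand $\sum_qX_{pq}$ in the boundedly many odd Majorana monomials of cell $p$, and apply this estimate to each coefficient. The result is $\sum_p\|X_{(p)}\|^2\le C|X|^2$. The Cauchy–Schwarz inequality in (6) proves (a).

(b) Each cell is joined by hopping to at most $\ell z$ others. A greedy colouring splits these links into at most $2\ell z$ matchings. Split $K=\sum_mK_m$ accordingly, assigning hopping within cells to the first term.

Merge the cells paired by matching $m$. Then $X$ remains a pair sum, and $|X|$ grows by a bounded factor. Also $K_m=\sum_PK_P$ becomes a sum of even single-cell operators of norm at most $CW$. Its commutator with $X$ has the terms $[K_P,X_P]$ and $[K_P+K_Q,X_{PQ}]$, as required.

(c) Apply (a) to $X$ and each $[K_m,X]$. The operators $\hat h$ and $\hat d$ are already sums of single-cell terms. ∎

### C. Three Operator Inequalities

Part (a) of the next lemma is the usual trial-rotation argument, and part (b) is a form of IMS localization.

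**Lemma 2.** Let $Y,Q$ be Hermitian, with $Q\ge0$ and $\|[Y,[Y,Q]]\|\le c$.

(a) In every state, $|\langle[Y,Q]\rangle|^2\le2c\langle Q\rangle$.

(b) If $\langle Y\rangle^2\le\langle Q\rangle$ in every state, then $Y^2\le Q+\sqrt{c/2}$.

*Proof.* (a) The function $u(\theta)=\langle e^{i\theta Y}Qe^{-i\theta Y}\rangle$ is nonnegative and has $|u''|\le c$. Hence $u'(0)^2\le2cu(0)$.

(b) The hypothesis gives $Q\ge2yY-y^2$ for all real $y$. Multiply on both sides by $(2\pi v)^{-1/4}e^{-(Y-y)^2/4v}$ and integrate over $y$.

The right side becomes $Y^2-v$. In an eigenbasis of $Y$, the left side has entries $Q_{ab}e^{-(Y_a-Y_b)^2/8v}$. It is thus the average of $e^{i\theta Y}Qe^{-i\theta Y}$ over a centred Gaussian $\theta$ of variance $1/4v$, which is at most $Q+c/8v$. Optimize over $v$. ∎

The third inequality treats an operator that lowers the energy by an approximately fixed amount. It will supply the sharp constant.

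**Lemma 3.** Let $Q$ be Hermitian, $[Z,Z^\dagger]\le\kappa$ and $[Q,Z]=-\nu Z+R$, with $\kappa,\nu>0$. For $0<\theta\le1$ put $\mathcal Q=(1+\theta)\kappa Q/\nu$. Then, for real $a$,

$$\frac{4R^\dagger R}{\theta^2\nu^2}\le\mathcal Q+a\quad\Longrightarrow\quad Z^\dagger Z\le\mathcal Q+a .$$

*Proof.* Let $M$ be the largest eigenvalue of $Z^\dagger Z-\mathcal Q$, with unit eigenvector $\chi$, and let $\phi=Z\chi$. Then

$$(ZZ^\dagger-\mathcal Q)\phi=M\phi+(1+\theta)\kappa\,(\phi-R\chi/\nu).$$

Take the inner product with $\phi$ and use $ZZ^\dagger-\mathcal Q\le M+\kappa$. This gives $\|\phi\|\le2\|R\chi\|/\theta\nu$. Therefore $M=\|\phi\|^2-\langle\chi|\mathcal Q|\chi\rangle\le a$. ∎

### D. The Mott Gap

The existence of the following gap, with the threshold $2(1+\sqrt2)$, is due to Grover [11]. We include a proof because we need the statement in every particle-number sector.

**Lemma 4.** Let $U>2(1+\sqrt2)W$ and $\Gamma=\sqrt{U^2-4UW-4W^2}$. Then $G_\mu\ge0$ for $|\mu-U/2|\le\Gamma/2$.

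*Proof.* By continuity we may take $\mu$ in the interior of the interval. Then $a=\mu-W$ and $b=U-\mu-W$ are positive, and $ab>2W^2$.

Let $E$ be the lowest eigenvalue of $H_\mu=K+\mu\hat h+(U-\mu)\hat d$ on Fock space. Deleting sites leaves a Hamiltonian that is still at least $E$. To see this, extend its ground state by one up electron on each deleted site, which leaves the expected energy unchanged.

Expand $e^{-\tau H_\mu}$ in its absolutely convergent Dyson series in $K$. Resolve the site charges but not the spins. A hop either moves a hole or a doublon, with norm $|t_{ij}|$, or creates or destroys a hole–doublon pair, with norm $\sqrt2|t_{ij}|$.

The charges trace disjoint curves in space-time. Orient hole segments forward in time and doublon segments backward. In each history, $V-N$ is the number of curves from time $0$ to $\tau$ minus the number from $\tau$ to $0$. Hence

$$(V-\hat N)e^{-\tau H_\mu}=\int d\gamma\,(\pm T_\gamma),$$

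where $\gamma$ runs over crossing curves and $T_\gamma$ sums all histories that contain $\gamma$.

Between consecutive event times of $\gamma$, no hop touches the sites it occupies, and the history elsewhere is unrestricted. That history sums to the propagator with those sites deleted. Consequently

$$\|T_\gamma\|\le e^{-\tau E}\,e^{-\mu\ell_h-(U-\mu)\ell_d}\prod_{\text{events of }\gamma}(\text{norm of the hop}),$$

where $\ell_h$ and $\ell_d$ are the total durations of its hole and doublon segments.

Sum over $\gamma$, dropping self-avoidance. A hole run of duration $s$ contributes at most $e^{-as}$, a doublon run at most $e^{-bs}$, and a reversal at most $\sqrt2W$. The number of reversals is even, and $\ell_h+\ell_d\ge\tau$.

Choose a small $\rho>0$ with $q=2W^2/[(a-\rho)(b-\rho)]<1$, and extract a factor $e^{-\rho\tau}$. Bound the last run by one and integrate the other durations over $(0,\infty)$. There are $2V$ choices of starting point, so

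$$\|(V-\hat N)e^{-\tau(H_\mu-E)}\|\le\frac{2Ve^{-\rho\tau}}{1-q}.$$

Letting $\tau\to\infty$ shows that every ground state of $H_\mu$ has $N=V$. Thus $E=E_V$. ∎

## IV. Results and Discussion

### A. Results for the t–J Model

**Theorem 1.** Every $N$-electron state without double occupancy satisfies $\lambda_1\le\lambda_*$. For all even $N$ and $V$, equality is attained with singlet pairs.

*Proof.* Let $\lambda$ be the maximum of $|\langle\phi|B|\psi\rangle|^2$ over normalized $f$ and over unit vectors $\psi,\phi$ without double occupancy, with $N$ and $N-2$ electrons. Since $\lambda_*\ge1$, we may assume $\lambda>1$.

Let $\Pi$ project out double occupancy. At a maximum, with a suitable phase,

$$B\psi=\sqrt\lambda\,\phi,\qquad \Pi B^\dagger\phi=\sqrt\lambda\,\psi,\qquad \langle\phi|c_\beta c_\alpha|\psi\rangle=\sqrt\lambda\,\bar f_{\alpha\beta}.$$

Put $x_i=\langle\psi|n_i|\psi\rangle$ and $w_i=\sum_{\sigma,\beta}|f_{i\sigma,\beta}|^2$, so that $\sum x_i=N$ and $\sum w_i=2$. We have

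$$[B,n_i]=\sum_{\sigma,\beta}f_{i\sigma,\beta}c_\beta c_{i\sigma}.$$

Its matrix element between $\phi$ and $\psi$ gives $x_i-\langle\phi|n_i|\phi\rangle=w_i$. Hence $\|h_i\phi\|^2=1-x_i+w_i$.

Site $i$ is empty in $c_\beta c_{i\sigma}\psi$. By (5),

$$\lambda w_i=\sum_{\sigma,\beta}|\langle h_i\phi|c_\beta|c_{i\sigma}\psi\rangle|^2\le(1-x_i+w_i)\,x_i .$$

Thus $w_i\le u(x_i)$, where

$$u(x)=\frac{x(1-x)}{\lambda-x}=x+\lambda-1-\frac{\lambda(\lambda-1)}{\lambda-x}.$$

This function is concave on $[0,1]$. Jensen's inequality gives $2\le Vu(N/V)$, which rearranges to $\lambda\le\lambda_*$.

For equality, divide the sites into $M=V/2$ dimers. Take the equal superposition of all ways to place singlets on $m=N/2$ of them. The normalized sum $B$ of the dimer singlet annihilators has $\|B\psi\|^2=m(M-m+1)/M=\lambda_*$. ∎

This last state is a ground state of the t–J model on decoupled dimers when $J\ge2|t|$. The bound is therefore also optimal among t–J ground states on general graphs.

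For the Hubbard model we need a commutator version. Let $\tilde c_{i\sigma}=c_{i\sigma}(1-n_{i,-\sigma})$, and let $B_0$ be the singlet operator (2) with $c$ replaced by $\tilde c$.

**Lemma 5.** On the full Fock space, $[B_0^\dagger,B_0]\le1$.

*Proof.* Write $B_0=\sum_{i<j}g_{ij}b_{ij}$, with $\sum_{i<j}|g_{ij}|^2\le1$ and

$$b_{ij}=(\tilde c_{j\downarrow}\tilde c_{i\uparrow}-\tilde c_{j\uparrow}\tilde c_{i\downarrow})/\sqrt2 .$$

Then $b_{ij}b_{ij}^\dagger=h_ih_j$, and $b_{ij}^\dagger b_{ij}=P_{ij}\le\pi_i\pi_j$ is the singlet projector.

Fix $i$ and write $X_i=\sum_{j\ne i}g_{ij}b_{ij}=\sum_\sigma a_\sigma\tilde c_{i\sigma}$. The operator $X_i^\dagger X_i$ vanishes unless $i$ is singly occupied. There it is the $2\times2$ operator matrix $\mathsf A_{\sigma\sigma'}=a_\sigma^\dagger a_{\sigma'}$.

Define also $\mathsf A'_{\sigma\sigma'}=a_{\sigma'}a_\sigma^\dagger$, and let tr be the trace over the spin at $i$. For a vector with spin components $\chi_\sigma$,

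$$\Big\|\sum_\sigma a_\sigma\chi_\sigma\Big\|^2\le2\sum_{\sigma\sigma'}\|a_{\sigma'}\chi_\sigma\|^2,\qquad 
\sum_{\sigma\sigma'}\langle a_{\sigma'}^\dagger\chi_\sigma|a_\sigma^\dagger\chi_{\sigma'}\rangle\ge-\sum_{\sigma\sigma'}\|a_{\sigma'}^\dagger\chi_\sigma\|^2 .$$

These say that $\mathsf A\le2\,{\rm tr}\,\mathsf A$ and $\mathsf A'\ge-{\rm tr}\,\mathsf A'$. With $\mathsf D=\mathsf A+\mathsf A'$,

$$3\mathsf A=\mathsf A+2\mathsf D-2\mathsf A'\le2(\mathsf D+{\rm tr}\,\mathsf D).$$

The entries of $\mathsf D$ are anticommutators, so cross terms between different sites vanish:

$$\mathsf D=\sum_{j\ne i}|g_{ij}|^2\big(P_{ij}+\tfrac12h_j\big),\qquad {\rm tr}\,\mathsf D=\sum_{j\ne i}|g_{ij}|^2\big(\tfrac12\pi_j+h_j\big).$$

It follows that

$$X_i^\dagger X_i\le\sum_{j\ne i}|g_{ij}|^2\big(\tfrac23P_{ij}+\tfrac13\pi_i\pi_j+\pi_ih_j\big).$$

Insert this in (6) and drop the negative terms $-X_iX_i^\dagger$:

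$$[B_0^\dagger,B_0]\le\sum_{i<j}|g_{ij}|^2\big(\tfrac13P_{ij}+\tfrac23\pi_i\pi_j+\pi_ih_j+h_i\pi_j+h_ih_j\big)\le1 .\qquad∎$$

### B. Results for the Large-$U$ Hubbard Model

**Theorem 2.** Let $\psi$ be any ground state of $H$ with $2\le N\le V$ electrons.

(a) If $U>2(1+\sqrt2)W$, then $\lambda_1\le C(U/\Gamma)^2\lambda_*$.

(b) If $U\ge5W$, then

$$\lambda_1^{s}\le\Big(1+C\sqrt{W/U}\Big)\,\frac{N(N_h+2)}{2V}. \tag{7}$$

The constant $C$ depends only on $z$.

*Proof of (a).* Let $Z$ be a pair sum, on cells of at most two sites, that lowers $\hat N$ by two. Put $Y=Z+Z^\dagger$ and $Y'=i(Z^\dagger-Z)$.

By Lemma 4, the operators $G_\pm=G_{(U\pm\Gamma)/2}$ are nonnegative. They satisfy

$$G_++G_-=2G,\qquad [G_--G_+,Y']=2i\Gamma Y .$$

By Lemma 1(c), all double commutators needed below are bounded by $c=CU|Z|^2$. Applying Lemma 2(a) to $Y'$ and $G_\pm$ gives, in every state,

$$2\Gamma|\langle Y\rangle|\le\sqrt{2c}\,\big(\langle G_+\rangle^{1/2}+\langle G_-\rangle^{1/2}\big)\le2\sqrt{2c\langle G\rangle}.$$

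Lemma 2(b) then yields $Y^2\le2cG/\Gamma^2+c/\Gamma$. Average over the gauge rotations $e^{i\varphi\hat N}$ and use $\Gamma\le U$:

$$Z^\dagger Z+ZZ^\dagger\le C|Z|^2(U/\Gamma)^2\,(G/U+1). \tag{8}$$

This operator inequality holds in every particle-number sector. With $Z=B$ and (4), it gives $\lambda_1\le C(U/\Gamma)^2(N_h+2)$. Since $\lambda_1\le N/2$ as well, and

$$\min(N,N_h+2)\le4\lambda_*, \tag{9}$$

part (a) follows.

*Proof of (b).* Put $\eta=\sqrt{W/U}$. For $U\ge5W$ we have $\Gamma\ge U/5$. By (a), it is enough to treat $\eta$ smaller than a constant depending on $z$.

Decompose $B=B_0+B_1+B_2$, where $B_m$ lowers $\hat d$ by $m$ and raises $\hat h$ by $2-m$. Each is a pair sum on single-site cells with $|B_m|\le C$, and

$$[G_\mu,B_m]=(2\mu-mU)B_m+R_m,\qquad R_m=[K,B_m].$$

Lemma 1(b) and (8) give

$$R_m^\dagger R_m+R_mR_m^\dagger\le C_1W^2(G/U+1). \tag{10}$$

We assume $4C_1\eta^2\le1$ and $\eta\le1/4$.

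*The term $B_0$.* Apply Lemma 3 with $Z=B_0^\dagger$, $Q=G$, $\nu=U$ and $\theta=\eta$. Lemma 5 allows $\kappa=1$, and (10) verifies the hypothesis with $a=4C_1\eta^2$. Using Lemma 5 once more,

$$B_0^\dagger B_0\le1+B_0B_0^\dagger\le1+(1+\eta)G/U+C\eta^2 .$$

By (4), $\|B_0\psi\|^2\le(1+C\eta)(N_h+2)/2$. If $N_h\le\eta V$, then $N/V\ge1-\eta$, and so

$$\|B_0\psi\|^2\le(1+C\eta)\lambda_* . \tag{11}$$

Suppose instead that $N_h>\eta V$. The operator $B_0$ preserves the positions of the doublons. With $D$ doublons fixed, it acts on $N-2D$ projected electrons on $V-D$ sites. Theorem 1 and $(N-2D)/(V-D)\le N/V$ give

$$B_0^\dagger B_0\le\frac N{2V}\,(N_h+2+\hat d).$$

By (4), $\langle\hat d\rangle\le\eta^2V\le\eta N_h$. Thus (11) holds in this case too.

*The terms $B_1$ and $B_2$.* Lemma 4 gives $G_{2W}\ge0$. Writing $G_{4W}$ as a convex combination of $G_{2W}$ and $G$ shows that $G_{4W}\ge4\eta^2G$.

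Apply Lemma 3 with $Z=B_m$, $Q=G_{4W}$, $\theta=1$ and $\nu=mU-8W\in[U/2,2U]$. Lemma 1(a) supplies a constant $\kappa\ge1$. By (10),

$$4R_m^\dagger R_m/\nu^2\le G_{4W}/U+16C_1\eta^4 ,$$

so the hypothesis holds. Hence $B_m^\dagger B_m\le CG_{4W}/U+C\eta^4$, and (4) gives $\|B_m\psi\|^2\le C\eta^2(N_h+2)$.

Lemma 3 with $Q=\hat d$, $\nu=m$ and $R=0$ also gives $B_m^\dagger B_m\le C\hat d$. By (4), $\|B_m\psi\|^2\le C\eta^2N$. Combining the two estimates through (9),

$$\|B_m\psi\|^2\le C\eta^2\lambda_*,\qquad m=1,2 .$$

With (11), the triangle inequality gives $\|B\psi\|\le(1+C\eta)\sqrt{\lambda_*}$, which is (7). ∎

### C. Results for Odd-Gap Pairing at Every $U$

Take a periodic hypercubic lattice of even side $L\ge4$, with nearest-neighbour hopping $t=1$ and band energy $\epsilon_{\bf k}$. Fix any $\epsilon_F\in[-W,W]$ and put $\xi_{\bf k}=\epsilon_{\bf k}-\epsilon_F$.

We call a real gap function *odd-gap* if $\xi_{\bf k}f_{\bf k}\ge0$ for all $\bf k$. Its shape and range are otherwise free. In this subsection $C$ depends on $U$ and the dimension.

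**Theorem 3.** Let $U>0$, and let $\psi$ be any ground state with $2\le N\le V$. If $A$ has a normalized odd-gap eigenvector $f$ with eigenvalue $\lambda$, then

$$\lambda\,\Big(V^{-1/2}\sum_{\bf k}|\xi_{\bf k}f_{\bf k}|\Big)^2\le C(N_h+2). \tag{12}$$

On the square lattice, with $x=(N_h+2)/V$, every such eigenvector satisfies

$$\lambda\le CV\,x^{1/4}\log(2/x). \tag{13}$$

If $\sqrt V f$ approaches a fixed nonzero profile, (12) is again linear in the number of holes. The bound (13) also covers gap functions that concentrate at the Fermi surface.

*Proof.* We use the known zero-temperature Gaussian domination inequality [7,8]. For real hopping on a bipartite graph and all real $y_i$,

$$K+\frac U2\sum_i(n_i-1-y_i)^2\ge E_V$$

on Fock space. The case $y=0$ says that $G\ge0$; see also Lemma 1 of [12].

A pseudospin rotation [13] leaves $G$ invariant and maps $n_i-1$ to $(-1)^i(c_{i\downarrow}c_{i\uparrow}+{\rm h.c.})$, where $(-1)^i$ is the sublattice sign. Choose $y_i=(-1)^iy/\sqrt V$. Then

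$$2G/U\ge2yY-y^2,\qquad Y=V^{-1/2}\sum_{\bf k}(b_{\bf k}+b_{\bf k}^\dagger).$$

Thus $\langle Y\rangle^2\le2\langle G\rangle/U$ in every state. Zhang's commutator [9] is

$$Y'=i[Y,G]=2iV^{-1/2}\sum_{\bf k}\epsilon_{\bf k}(b_{\bf k}-b_{\bf k}^\dagger).$$

Lemmas 1(c) and 2(a) give $\langle Y'\rangle^2\le C\langle G\rangle$ in every state. By Lemmas 1(c) and 2(b), both $Y^2$ and $Y'^2$ are at most $C(G+1)$. Since $\psi$ has fixed particle number, (4) implies

$$\Big\|\sum_{\bf k}\xi_{\bf k}b_{\bf k}\psi\Big\|^2\le CV(N_h+2).$$

Positivity of $A$ gives $A\ge\lambda ff^\dagger$. Testing this on $\xi$ and using the sign condition proves (12).

Testing it on $\frac12(\delta_{\bf k}+\delta_{-\bf k})$ gives $\lambda f_{\bf k}^2\le1$. For any $s>0$, therefore,

$$\lambda=\sum_{\bf k}\lambda f_{\bf k}^2\le\#\{{\bf k}:|\xi_{\bf k}|\le s\}+\frac{\sqrt\lambda}{s}\sum_{\bf k}|\xi_{\bf k}f_{\bf k}| .$$

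By (12), the last term is at most $CV\sqrt x/s$. The count is at most $V$ times the fraction of the Brillouin zone with $|\xi|\le s+C/L$. The square-lattice density of states has only a logarithmic singularity, so this fraction is at most $Cs\log(2/s)$ for $1/L\le s\le1$. Choosing $s=x^{1/4}$ proves (13). ∎

### D. Discussion

In the thermodynamic limit at hole density $\delta$, Theorem 2 gives

$$\limsup_{V\to\infty}\frac{\lambda_1^s}{V}\le\tfrac12\,\delta(1-\delta)\Big(1+C\sqrt{W/U}\Big).$$

Up to the last factor, each condensed pair requires two doped holes. The virtual holes add no doping-independent term, so the order parameter is at most of order $\sqrt\delta$ in every channel.

The results also bear on the interpretation of [2]. With a fixed number of holes, the eigenvalue stays bounded as the cluster grows, for the t–J model at any parameters and for the Hubbard model at large $U$. A separated eigenvalue at zero or two holes therefore cannot by itself establish ODLRO.

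At half filling the t–J matrix can be diagonalized directly, because removing different pairs of sites gives orthogonal states. If $\varphi({\bf r})$ is the normalized Fourier transform of $f_{\bf k}$, then

$$f^\dagger Af=\sum_{{\bf r}\ne0}|\varphi({\bf r})|^2p({\bf r}),\qquad p({\bf r})=\frac1V\sum_i\big\langle\tfrac14-{\bf S}_i\cdot{\bf S}_{i+\bf r}\big\rangle .$$

Suppose the state has square symmetry and $p$ is largest between nearest neighbours. The top eigenvectors are then $\cos k_x+\cos k_y$ and $\cos k_x-\cos k_y$, exactly degenerate. The first changes sign on the whole half-filled Fermi surface. Thus an odd-gap eigenvector and its $d_{x^2-y^2}$ competitor both arise from short-range antiferromagnetism, with no condensate.

Several limitations remain. The constants $C$ have not been evaluated. Theorem 2 covers $U=10t$ on chains, but on the square lattice it needs $U$ above about $19.3t$. The argument for part (a) applies wherever $G_\mu\ge0$ on an interval of $\mu$, but we have not proved this at weaker coupling. There our results cover odd-gap pairing and not $d_{x^2-y^2}$ pairing. Finally, upper bounds cannot decide which symmetry, if any, condenses at finite doping.

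## V. Summary

We have found the exact maximum, $N(N_h+2)/2V$ for even $N$ and $V$, of the pair condensate of electrons without double occupancy. Ground states of the large-$U$ Hubbard model obey the same bound for singlet pairs, up to a relative correction of order $\sqrt{t/U}$. This holds for every size, doping, pairing symmetry and pair range. For odd-gap pairing on the square lattice, a power-law bound in the doping holds at every $U>0$.
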